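\documentclass[10pt]{amsart}
\usepackage{amssymb,bm}
\newcommand{\mc}{\mathcal}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Rp}{\mathbb R_{\geq0}}
\newcommand{\msc}{\boxplus}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\fan}{\mathrm{fan}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Chow}{Chow}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
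\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Recovering tropical cycles from Chow polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fink computed the Chow subdivision of a projective variety from its tropicalisation. We prove a converse. The multiplicity of a facet is an explicit alternating sum of edge lengths in the Chow subdivision, provided the toric variety of its direction is not dual defective. In codimension at least two, every dual defective direction really does lose information. It follows that the Chow subdivision of the second Veronese image always determines the tropicalisation, and that Fink's conjecture on the kernel of the Chow map fails whenever that kernel is nonzero. We also show that every sufficiently fine projective toric variety has an embedding whose Chow map is injective in all dimensions.
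\end{abstract}
\maketitle

\section{Introduction}

In three familiar situations a tropical variety can be read off from a regular subdivision of a polytope.
\begin{enumerate}
\item The facets of a \emph{hypersurface} are dual to the edges of its subdivided Newton polytope, and their multiplicities are the lattice lengths of these edges.
\item A \emph{linear space} consists of the cells dual to the loop-free faces of a matroid subdivision.
\item A \emph{finite set of points} can be recovered from the corresponding mixed subdivision of a dilated simplex.
\end{enumerate}
Each of these is a subdivision of a Chow polytope in the sense of \cite{KSZ}. Fink \cite[Theorem~5.1]{Fink} proved that the Chow subdivision of any projective variety is dual to a tropical hypersurface $ch(X)$, the stable Minkowski sum of its tropicalisation $X$ with a reflected linear space. His formula has been applied to realisation spaces \cite{Katz} and to implicitisation \cite{RST}. He also found two tropical surfaces with the same Chow polytope, and conjectured that for fans the kernel of the \emph{Chow map} $ch$ is generated by cycles on the braid fan. Because of this example, Tripoli \cite{Tripoli} replaced $ch(X)$ by a hypersurface in the tropical Grassmannian, which he showed to determine $X$ for curves in $\PP^3$. Here we keep the polytope, and ask what can be recovered from it.

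The answer, Theorem~\ref{t:main}, is governed by projective duality. A rational subspace $L$ is the tropicalisation of a projective toric variety, and we call $L$ \emph{defective} if the dual of that variety is not a hypersurface. In codimension at least two,
\begin{quote}
\emph{the Chow map determines the facets of tropical cycles parallel to $L$, with their multiplicities, if and only if $L$ is not defective.}
\end{quote}
In the non-defective case we give an inversion formula. A Veronese embedding removes all defects. So \emph{the Chow subdivision of the second Veronese image of any variety determines its tropicalisation} (Corollary~\ref{c:veronese}), and the degree two cannot be lowered.

Section~\ref{s:kernel} constructs the cycles needed for the ``only if'' direction. These settle Fink's conjecture in every case: for $k$-dimensional fans in $\R^{n-1}$ the kernel has infinite rank if $2\le k\le n-3$, and is zero otherwise. We determine all facet directions that occur in the kernel, but we do not give generators for it.

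Finally, Section~\ref{s:toric} treats the toric form of Fink's theorem. Every projective toric variety is dominated by a smooth one which has an embedding whose Chow map is injective in all dimensions. Injectivity in dimension $k$ and codimension at least two requires a class group of rank at least $k+1$.

\section{Tropical setup}

We follow the notation of \cite{Fink}, including the use of boldface for classical varieties.

\subsection{Chains and cycles}
Let $N$ be a lattice and $N_\R=N\otimes\R$. All polyhedra and affine subspaces of $N_\R$ will have rational directions. For a polyhedron $\sigma$, let $\lin\sigma$ be its space of directions, and let $N_\sigma=N\cap\lin\sigma$.

A \emph{$k$-chain} is an integer combination of $k$-dimensional polyhedra $[\sigma]$, up to subdivision. If $A$ is a $k$-dimensional affine subspace, then $X|_A$ is the part of the chain $X$ lying in $A$. We view it as a function, and write $X(x)$ for its multiplicity at a generic point $x\in A$. Balanced chains are \emph{tropical cycles}, and effective cycles are \emph{tropical varieties}. The $k$-dimensional cycles form a group $Z_k$, and those which are fans form a subgroup $Z_k^\fan$. The translate of $X$ by $v$ is written $t^vX$.

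The \emph{stable Minkowski sum} \cite[Section~3]{Fink} is the bilinear operation on chains given by
\[
[\sigma]\msc[\tau]=\mu_{\sigma,\tau}\,[\sigma+\tau],\qquad \mu_{\sigma,\tau}=[N_{\sigma+\tau}:N_\sigma+N_\tau],
\]
if $\dim(\sigma+\tau)=\dim\sigma+\dim\tau$, and by $[\sigma]\msc[\tau]=0$ otherwise. It is commutative and associative, commutes with translations, and takes cycles to cycles.

For a lattice polytope or regular subdivision $\Pi$, the cycle $\mc N^e(\Pi)$ is the codimension $e$ skeleton of its inner normal complex, weighted by the normalised volumes of the dual faces. Thus the multiplicities of $\mc N^1(\Pi)$ are the lattice lengths of the edges of $\Pi$.

\subsection{The Chow map}
Until Section~\ref{s:toric} we take $N=\Z^E/\Z(1,\dots,1)$, where $E$ is a set of size $n$. Let $e_i\in N$ be the image of the $i$th basis vector, and put $e_J=\sum_{j\in J}e_j$ and $C_J=\Rp\{e_j:j\in J\}$. The standard tropical linear space is $\mc L_q=\sum_{|J|=q}[C_J]$, and $\mc L_q^\refl$ is its reflection in the origin. For $X\in Z_k$ of codimension $c=n-1-k\geq1$, set
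\[
ch(X)=X\msc\mc L_{c-1}^\refl .
\]

\begin{theorem}[{Fink \cite[Theorem~5.1]{Fink}}]\label{t:fink}
Let $\bm X$ be an effective cycle on $\PP^{n-1}$ over a valued field, all of whose components meet the torus. Its Chow subdivision satisfies $\mc N^1(\Chow_\nu(\bm X))=ch(\Trop\bm X)$.
\end{theorem}

We abbreviate $\ell=\mc L_1^\refl$. Since $\ell\msc\mc L_{c-2}^\refl=(c-1)\mc L_{c-1}^\refl$, we have
\begin{equation}\label{e:ell}
ch(X\msc\ell)=(c-1)\,ch(X)\qquad\text{for }c\geq2.
\end{equation}

\section{Jumps of chains}

Our main tool is a local form of the flag invariants of Hadwiger, which appear in \cite{McMullen} as frame functionals.

A \emph{flag} $A_\bullet$ is a sequence of affine subspaces $A_0\subset\dots\subset A_r$, each a hyperplane in the next, with a choice of positive side of $A_{i-1}$ in $A_i$ for each $i$. We call $A_r$ its \emph{top}. The jump of a function on $A_i$ across $A_{i-1}$ is its value on the positive side minus its value on the negative side. For a chain $Y$ of dimension $\dim A_r$, let $\partial_{A_\bullet}Y$ be the chain on $A_0$ obtained from $Y|_{A_r}$ by taking jumps across $A_{r-1},\dots,A_0$ in turn. If $v_i\in\lin A_i$ points to the positive side of $A_{i-1}$, then for generic $x\in A_0$ and sufficiently small $\eta>0$,
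\begin{equation}\label{e:jump}
(\partial_{A_\bullet}Y)(x)=\sum_{\eps\in\{\pm1\}^r}\eps_1\cdots\eps_r\;Y\Bigl(x+\sum_{i=1}^r\eps_i\eta^iv_i\Bigr).
\end{equation}

For a single polyhedron $P$, we have $\partial_{A_\bullet}[P]=0$ unless $P$ has faces $P_0\subset\dots\subset P_r=P$ whose affine spans are the $A_i$. In that case $\partial_{A_\bullet}[P]=\pm[P_0]$, with a factor $-1$ for each $P_i$ lying on the negative side of $A_{i-1}$.

\begin{lemma}\label{l:exchange}
Fix $0<i<r$ and all members of a flag except $A_i$, together with the sides at the steps other than $i$ and $i+1$. Orient the plane $\lin A_{i+1}/\lin A_{i-1}$. For each possible $A_i$, choose the remaining sides so that $(v_i,v_{i+1})$ is positively oriented. Then $\sum_{A_i}\partial_{A_\bullet}Y=0$.
\end{lemma}

\begin{proof}
We may take $Y=[P]$. If some term is nonzero then exactly two are, corresponding to the two faces between $P_{i-1}$ and $P_{i+1}$. They have opposite signs.
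\end{proof}

Let $B_\bullet$ be a flag with top $B$, and $D_\bullet$ a flag of linear subspaces with top $D$. We say that they \emph{split} $A_\bullet$ if $A_0=B_0+D_0$, the sum $A_r=B+D$ is direct, and each step of $A_\bullet$ is made by advancing one step in one of the two flags. They then inherit their sides from $A_\bullet$.

\begin{lemma}\label{l:product}
If $X$ is a chain and $W$ is a chain of cones, then
\[
\partial_{A_\bullet}(X\msc W)=\sum\mu_{B,D}\;\partial_{B_\bullet}X\times\partial_{D_\bullet}W .
\]
The sum runs over splittings of $A_\bullet$, and $\times$ is the product of functions on $A_0\cong B_0\times D_0$.
\end{lemma}

\begin{proof}
We may take $X=[\sigma]$ and $W=[\tau]$. Both sides vanish unless $\sigma+\tau$ is a direct sum. In that case its faces are the sums of a face of $\sigma$ and a face of $\tau$. So its flags of faces are the interleavings of a flag of faces of $\sigma$ with one of $\tau$, and the signs multiply.
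\end{proof}

For the Chow map, Lemma~\ref{l:product} takes a simple form.

\begin{lemma}\label{l:chjump}
Let $X\in Z_k$, and let $A_0\subset\dots\subset A_{c-1}$ be a flag with $\dim A_0=k$. Put $F_a=\{i:e_i\in\lin A_a\}$, and assume $F_0=\emptyset$. Let $\lambda_a:N_{A_a}\to\Z$ be the surjection with kernel $N_{A_{a-1}}$ which is positive on the positive side. Then
\[
\partial_{A_\bullet}ch(X)=\Bigl(\prod_{a=1}^{c-1}\lambda_a(-e_{F_a})\Bigr)\,X|_{A_0}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:product} to each cone $-C_J$ of $\mc L_{c-1}^\refl$. In a nonzero term, $D_0$ is spanned by some of the $e_i$ and lies in $\lin A_0$, so $D_0=0$. Hence $B_\bullet$ consists of $A_0$ alone, and $D_a=\langle e_{j_1},\dots,e_{j_a}\rangle$ with $j_a\in F_a\setminus F_{a-1}$. Each such sequence $(j_a)$ occurs exactly once. Its index $\mu_{B,D}$, multiplied by its sign, is $\prod_a\lambda_a(-e_{j_a})$. Summing over the sequences gives the result, since $\lambda_a$ vanishes on $e_j$ for $j\in F_{a-1}$.
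\end{proof}

\section{Chow polytopes of fans}

\subsection{Support functions}
Let $X\in Z_k^\fan$, and use a tilde for preimages in $\R^E$. For generic $u\in\R^E$ and $I\subseteq E$ of size $k+1$, put $f_I(u)=\deg(X\cdot[u+C_{E\setminus I}])$. This counts the points $x\in\tilde X$ with $x\geq u$ and $x|_I=u|_I$. A point on a facet $\tilde\sigma$ is counted with the multiplicity of $\sigma$ times the index of the projection of the lattice of $\tilde\sigma$ in $\Z^I$. The \emph{degree} $\deg X=\sum_If_I(u)$ is independent of $u$. Define
\[
h_X(u)=\sum_If_I(u)\sum_{i\in I}u_i .
\]

If $X=\Trop\bm X$, the orthant-shooting theorem \cite[Theorem~2.2]{DFS} says that $h_X$ is the support function of the reflected Chow polytope $(\deg X,\dots,\deg X)-\Chow(\bm X)$. By Theorem~\ref{t:fink}, $h_X$ is therefore a continuous piecewise linear function with corner locus $ch(X)$. Every fan cycle is a rational combination of tropicalisations \cite{FS,JY}, so the same holds for all $X\in Z_k^\fan$ with $c\ge1$. We will use two consequences of the definition:
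\begin{equation}\label{e:norm}
h_X(1,\dots,1)=(k+1)\deg X,\qquad \partial h_X/\partial u_i=\deg X\quad\text{for }u_i\gg0.
\end{equation}
The second holds because, with the other coordinates fixed, $f_I(u)=0$ when $i\notin I$ and $u_i$ is large.

For nonempty $S\subseteq E$, write $\max_S$ for the function $\max_{i\in S}u_i$, and $H_S$ for its corner locus. A surjection $\pi:E\to E'$ induces a \emph{diagonal embedding} $\delta:\R^{E'}\to\R^E$, given by $(\delta x)_i=x_{\pi(i)}$, which carries cycles to cycles. If $S\subsetneq E$ and $L'$ is a subspace of $\R^S/\R(1,\dots,1)$, let $\cone L'\subseteq N_\R$ be the image of $\tilde L'\oplus\R e_{E\setminus S}$. It has dimension $\dim L'+1$.

\begin{lemma}\label{l:ops}
For fan cycles we have the following identities.
\begin{enumerate}
\item[(a)] $h_{X\msc\ell}=(c-1)h_X+\deg X\sum_iu_i$, if $c\geq2$.
\item[(b)] $h_{\delta X}(u)=h_X\bigl((\max_{\pi^{-1}(a)}u)_{a\in E'}\bigr)$. In particular $\deg\delta X=\deg X$.
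\item[(c)] $h_{[\cone L']}(u)=h_{[L']}(u|_S)+\deg[L']\cdot\max_{E\setminus S}u$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:ell}, the function $h_{X\msc\ell}-(c-1)h_X$ is linear. By \eqref{e:norm} it equals $\gamma\sum u_i$, where $\gamma=\deg(X\msc\ell)-(c-1)\deg X$. Evaluating at $(1,\dots,1)$ gives $(k+2)\gamma+(c-1)\deg X=n\gamma$. Thus $\gamma=\deg X$, which proves (a).

For (b), we have $\delta x\geq u$ exactly when $x_a\geq\max_{\pi^{-1}(a)}u$ for all $a$. Equality in a coordinate can occur only at the index attaining one of these maxima, and the lattice indices on the two sides agree. Similarly, in (c) the sets $I$ which contribute are those for $L'$, enlarged by the index attaining $\max_{E\setminus S}u$.
\end{proof}

\subsection{Defective subspaces}
For a rational subspace $L\subseteq N_\R$, let $\bm X_L\subseteq\PP^{n-1}_{\mathbb C}$ be the closure of the subtorus with tropicalisation $L$.

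\begin{definition}
The subspace $L$ is \emph{defective} if the projective dual of $\bm X_L$ is not a hypersurface. A facet $\sigma$ of a cycle is defective if $\lin\sigma$ is.
\end{definition}

This is a property of $L$ alone, and does not involve the field of Theorem~\ref{t:fink}. The defective subspaces are classified in \cite{FI}. We need only the following criterion. Let $L$ have codimension $c\geq1$, and consider the matroid of the vectors $e_i$ in $N_\R/L$. A \emph{non-splitting flag} is a chain of flats $F_1\subset\dots\subset F_{c-1}$ of ranks $1,\dots,c-1$ such that the $e_{F_a}$ are linearly independent modulo $L$.

\begin{theorem}[{\cite[Theorem~1.1]{DFS}, \cite[Theorem~18]{CC}}]\label{t:CC}
The subspace $L$ is non-defective if and only if it contains no $e_i$ and has a non-splitting flag.
\end{theorem}

The references assume that $L$ contains no $e_i$. If it contains one, then $\bm X_L$ is a cone, and so is dual defective.

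Write $L_S$ for the projection of $L$ to the coordinates in $S$.

\begin{lemma}\label{l:GKZ}
If $L$ is defective, then $h_{[L]}(u)=\sum_Sn_S\,h_{[L_S]}(u|_S)$ for some integers $n_S$, where $S$ runs over nonempty sets with $\dim L_S<\dim L$.
\end{lemma}

\begin{proof}
The restrictions of the coordinates to $\tilde L$ form a point configuration $A$ whose toric variety is $\bm X_L$. Suppose first that its points are distinct. Then $h_{[L]}$ is the support function of the secondary polytope of $A$, which is the Newton polytope of the principal $A$-determinant $E_A$ \cite[Theorem~10.1.4]{GKZ}. By \cite[Theorem~10.1.2]{GKZ},
\[
E_A=\pm\prod_\Gamma\Delta_{A\cap\Gamma}^{m(\Gamma)} .
\]
Here $\Gamma$ runs over the nonempty faces of $\conv A$, the $m(\Gamma)$ are integers with $m(\conv A)=1$, and the discriminant $\Delta$ of a defective configuration is $1$. Apply this factorisation to $A$ and to every $A\cap\Gamma$, and pass to support functions of Newton polytopes. The resulting system is unitriangular. Inverting it expresses the support function for $\Delta_A=1$, which is zero, as $h_{[L]}$ minus an integer combination of the $h_{[L_S]}$, where $S$ indexes the points on a proper face.

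In general $L=\delta L^*$, where the configuration of $L^*$ has distinct points. Then $\bm X_L$ is a linear re-embedding of $\bm X_{L^*}$, so $L^*$ is defective too. Apply Lemma~\ref{l:ops}(b) to each term of the identity for $L^*$.
\end{proof}

\section{From Chow polytope to tropical variety}

In codimension one the Chow map is the identity. In all other cases we have the following.

\begin{maintheorem}\label{t:main}
Let $L\subseteq N_\R$ be a rational subspace of dimension $k$ and codimension $c\geq2$.
\begin{enumerate}
\item[(a)] Suppose $L$ is not defective. Let $F_1\subset\dots\subset F_{c-1}$ be a non-splitting flag, and let $\kappa$ be the index of $N_L+\sum_a\Z e_{F_a}$ in its saturation. Let $X\in Z_k$, and let $x$ be a generic point of any given translate of $L$. Then for sufficiently small $\eta>0$,
\begin{equation}\label{e:inversion}
X(x)=\frac1\kappa\sum_{\eps\in\{\pm1\}^{c-1}}\eps_1\cdots\eps_{c-1}\;ch(X)\Bigl(x-\sum_{a=1}^{c-1}\eps_a\eta^ae_{F_a}\Bigr).
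\end{equation}
\item[(b)] Suppose $L$ is defective. Then there is $X\in Z_k$ with $ch(X)=0$ and $X|_L\neq0$. If $k\geq2$, then $X$ can be taken to be a fan.
\end{enumerate}
\end{maintheorem}

For $X=\Trop\bm X$, the number $ch(X)(u)$ in \eqref{e:inversion} is the lattice length of the face of $\Chow_\nu(\bm X)$ selected by $u$, which is an edge or a vertex. So each non-defective multiplicity is an alternating sum of $2^{c-1}$ lengths, divided by $\kappa$.

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
Let $A_0$ be the given translate, and put $A_a=A_0+\langle e_i:i\in F_a\rangle$. The vectors $e_{F_1},\dots,e_{F_a}$ form a basis of $\lin A_a/L$, so we may choose the sides by taking $v_a=-e_{F_a}$. Since $F_a$ is a flat, it is the set so named in Lemma~\ref{l:chjump}, and $F_0=\emptyset$ by Theorem~\ref{t:CC}. The product in that lemma equals $\kappa$. Now apply \eqref{e:jump}.
\end{proof}

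Part (b) is proved in Section~\ref{s:kernel}.

\begin{example}
Let $X$ be a curve in $\R^4/\R(1,1,1,1)$, and let $x$ be a generic point of an edge with direction $(0,1,2,3)$. We may take $F_1=\{1\}$, for which $\kappa=1$. The edge has multiplicity $ch(X)(x-\eta e_1)-ch(X)(x+\eta e_1)$, whatever the rest of the curve may be.
\end{example}

\begin{corollary}
A tropical variety with no defective facet is the only tropical variety of its dimension with its Chow hypersurface.
\end{corollary}

\begin{proof}
Let $X$ be such a variety, and let $Y$ be effective with $ch(Y)=ch(X)$. By Theorem~\ref{t:main}(a), $Y-X$ is the sum of the defective facets of $Y$, so it is effective. Every facet forms a direct sum with some cone of $\mc L_{c-1}^\refl$. Hence an effective cycle in $\ker ch$ is zero.
\end{proof}

\begin{corollary}\label{c:veronese}
Let $\bm v_r$ be the $r$th Veronese embedding of $\PP^{n-1}$, and let $v_r$ be its tropicalisation. For $r\geq2$, the map $X\mapsto ch(v_rX)$ is injective on $Z_k$ for every $k$. In particular $\Trop\bm X$ is recovered from $\Chow_\nu(\bm v_2\bm X)$ by \eqref{e:inversion}. For $r=1$ the map is not injective when $1\le k\le n-3$.
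\end{corollary}

\begin{proof}
The linear map $v_r$ is injective, so for $r\geq2$ it suffices to show that no subspace $v_rL$ is defective. The argument is classical. Take a smooth point $p$ of $\bm X_L$, and linear forms $l_0,\dots,l_k$ such that $l_1/l_0,\dots,l_k/l_0$ are local coordinates centred at $p$. The form $l_0^{r-2}(l_1^2+\dots+l_k^2)$ defines a hyperplane for which $p$ is an isolated point of tangency with $\bm v_r\bm X_L$. So the projection from the conormal variety to the dual variety has an isolated point in a fibre. It is therefore generically finite, and the dual variety is a hypersurface.

For $r=1$, apply Theorem~\ref{t:main}(b) to any $L$ containing some $e_i$.
\end{proof}

\section{The kernel of the Chow map}\label{s:kernel}

We start with curves. The injectivity below was anticipated in \cite[Section~7]{Fink} as a consequence of the conjecture made there.

\begin{proposition}\label{p:curves}
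Let $n\geq3$. The Chow map is injective on $Z_1^\fan$, and the rational span of its image contains every $H_S$.
\end{proposition}

\begin{proof}
An irreducible complex curve is dual defective only if it is a line. So the defective subspaces of dimension one are the $\R e_J$ with $\emptyset\neq J\subsetneq E$. By Theorem~\ref{t:main}(a), a fan curve in $\ker ch$ has the form $X=\sum_Ja_J[\Rp e_J]$.

Consider any curve of this form. Balancing says that $s=\sum_{J\ni i}a_J$ is independent of $i$. If $u_i$ is the largest coordinate of $u$, the definition gives $h_X(u)=\sum_{J\ni i}a_J(\max_Eu+\max_{E\setminus J}u)$. For $J\not\ni i$ we have $\max_{E\setminus J}u=\max_Eu$. Therefore
\begin{equation}\label{e:curve}
h_X=\sum_Ja_J\max\nolimits_{E\setminus J}+\Bigl(2s-\sum_Ja_J\Bigr)\max\nolimits_E .
\end{equation}
The functions $\max_S$ are linearly independent, as one sees by evaluating them on $\{0,-1\}^E$. So $ch(X)=0$ forces $a_J=0$ for $|J|\le n-2$. Then $X$ is a multiple of $\ell$, and $X=0$ because $ch(\ell)\neq0$.

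The curves of this form span a space of dimension $2^n-n-1$. This is the number of $H_S$ with $|S|\geq2$, so over $\Q$ the space maps onto their span.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
A point is not defective, so $k\geq1$. We may use rational multiplicities and clear denominators at the end.

\emph{Curves.} Let $k=1$, so that $n\geq4$. For $2\le|J|\le n-2$ put
\[
C=(n-2)\Bigl([\Rp e_J]+\sum_{j\in J}[-\Rp e_j]\Bigr)-(|J|-1)\,\ell .
\]
By \eqref{e:curve} we have $ch(C)=(n-2)H_{E\setminus J}$. This is invariant under translation by $v=e_i-e_j$, for distinct $i,j\in J$. Hence $C-t^vC$ lies in $\ker ch$. As $v$ is parallel to no ray of $C$, this cycle has nonzero restriction to $\R e_J$ and to every coordinate line. Every defective line arises in this way.

From now on $k\geq2$.

\emph{Subspaces containing some $e_j$.} Put $E'=E\setminus\{j\}$, and let $\ell'$ be the analogue of $\ell$ for $E'$. The projection $L'=L_{E'}$ has dimension $k-1\geq1$ and codimension $c$. Choose another subspace $L''$ of the same dimension, and form the degree zero cycle $C=\deg[L'']\,[L']-\deg[L']\,[L'']$. Fix $i\in E'$, and let $\delta$ be the diagonal embedding with image $\{x_i=x_j\}$. Put
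\begin{equation}\label{e:pyramid}
X=(c-1)\,(\delta C)\msc\ell-c\;\delta(C\msc\ell').
\end{equation}
The cycle $\delta C$ has degree zero and codimension $c+1$. By Lemma~\ref{l:ops}(a) and (b),
\[
h_{(\delta C)\msc\ell}=c\,h_{\delta C},\qquad h_{\delta(C\msc\ell')}=(c-1)\,h_{\delta C}.
\]
So $ch(X)=0$. The second term of \eqref{e:pyramid} lies in the hyperplane $x_i=x_j$, which does not contain $L$. The facets of $[\delta L'']\msc\ell$ contain $\delta L''$, which is not contained in $L$. The remaining part of $X$ is effective and includes $\delta L'-\Rp e_j$, which spans $L$. Thus $X|_L\neq0$.

\emph{A reduction.} Now suppose that $L$ contains no $e_j$. Let $\mc I=ch(Z_{k-1}^\fan\otimes\Q)$. By \eqref{e:ell}, $\mc I$ contains the Chow hypersurface of every fan cycle of dimension less than $k$. By Proposition~\ref{p:curves} it contains every $H_S$. It suffices to find a fan cycle $Y$ with
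\begin{equation}\label{e:goal}
Y|_L\neq0\qquad\text{and}\qquad ch(Y)\in\mc I.
\end{equation}
Indeed, if $ch(Y)=ch(C)$ with $\dim C=k-1$, then $X=cY-C\msc\ell$ lies in $\ker ch$. The span of every facet of $C\msc\ell$ contains some $e_j$, so $X|_L=c\,Y|_L$.

\emph{Cones.} Suppose $L=\cone L_S$ for some $S\subsetneq E$. Collapse $E\setminus S$ to one element $j$, let $\delta$ be the resulting diagonal embedding, and let $\ell^*$ be the analogue of $\ell$ for $S\cup\{j\}$. We can write $L=\delta(L^\circ\oplus\R e_j)$ for a subspace $L^\circ$ of dimension $k-1$. Since $L$ contains no $e_i$ with $i\in S$, the codimension of $L^\circ$ is at least two. The effective cycle $Y=\delta([L^\circ]\msc\ell^*)$ has a facet spanning $L$. By Lemma~\ref{l:ops}(a) and (b), $ch(Y)$ is a combination of $ch([\delta L^\circ])$ and $H_{E\setminus S}$. This gives \eqref{e:goal}.

\emph{The remaining subspaces.} Otherwise, take the $n_S$ from Lemma~\ref{l:GKZ} and put
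\[
Y=[L]-\sum_{\dim L_S=k-1}n_S\,[\cone L_S].
\]
Then $Y|_L=[L]$. By Lemma~\ref{l:ops}(c),
\[
ch(Y)=\sum_{\dim L_S<k-1}n_S\,ch([\cone L_S])-\sum_Sn_S\deg[L_S]\,H_{E\setminus S},
\]
and this lies in $\mc I$.
\end{proof}

Let $\mc A_n$ be the braid fan. Conjecture~7.2(b) of \cite{Fink} asserts that the kernel of $ch$ on fan cycles is generated by cycles on $\mc A_n$.

\begin{corollary}
The kernel of $ch$ on $Z_k^\fan$ is zero if $k\le1$ or $k=n-2$. For $2\le k\le n-3$ it has infinite rank. So it is not generated by the cycles on $\mc A_n$, or on any other single fan.
\end{corollary}

\begin{proof}
The first assertion is clear for $k=0$ and $k=n-2$, and is Proposition~\ref{p:curves} for $k=1$. In the remaining range, infinitely many subspaces of dimension $k$ contain a given $e_i$. Each of them is spanned by a facet of a fan in the kernel.
\end{proof}

\begin{example}
Take $n=5$. Let $L'=\R(0,1,2,3)$ and $L''=\R(0,2,1,3)$, which both have degree three, and let $\delta$ repeat the last coordinate. By \eqref{e:pyramid}, the tropical surfaces
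\[
[\delta L']\msc\ell+2\,\delta([L'']\msc\ell')\qquad\text{and}\qquad[\delta L'']\msc\ell+2\,\delta([L']\msc\ell')
\]
have the same Chow polytope. Their difference has a facet through $(0,1,2,3,3)$, which is not in the $2$-skeleton of $\mc A_5$.
\end{example}

\begin{remark}
Conjecture~7.2(a) of \cite{Fink} concerns complete fans in which the stable Minkowski sum of any cone with any $-\Rp e_i$ is a sum of cones. It asserts that $\mc A_n$ refines every such fan. This fails for all $n\geq3$.

For $n=3$, the fan $\Sigma$ with rays $-e_1,-e_2,-e_3$ and $(0,1,2)$ is a counterexample. For larger $n$, let $\delta$ be the diagonal embedding given by collapsing $K=\{3,\dots,n\}$. The cones $\delta\sigma-C_J$, with $\sigma\in\Sigma$ and $J\subsetneq K$, form a complete fan which has $(0,1,2,\dots,2)$ as a ray. It inherits the required property from $\Sigma$, because $\delta\sigma-C_K$ is the union of the sets $\delta(\sigma-\Rp e_3)-C_J$ over $J\subsetneq K$.
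\end{remark}

\section{Other toric varieties}\label{s:toric}

Now let $N$ be any lattice of rank $m\geq2$, and let $Q$ be a full-dimensional lattice polytope in the dual space. The Chow map of a toric variety embedded with polytope $Q$ is
\[
ch_Q(X)=X\msc\mc N^{k+1}(Q)^\refl,\qquad X\in Z_k,\quad k\le m-1.
\]
By \cite[Theorem~5.1]{Fink} it computes the Chow subdivision with respect to the $m$-dimensional torus. Unlike the hypersurface in Corollary~\ref{c:veronese}, $ch_Q(X)$ lies in the same space as $X$, and dilating $Q$ merely rescales it. To make this map injective we change the fan.

\begin{theorem}\label{t:toric}
There is a projective simplicial fan $\Delta_0$ in $N_\R$ with the following properties.
\begin{enumerate}
\item[(a)] For every lattice polytope $Q$ with normal fan $\Delta_0$, the map $ch_Q$ is injective on $Z_k$ for all $k\le m-1$.
\item[(b)] Every projective fan refining $\Delta_0$ is the normal fan of a lattice polytope $Q$ for which the same holds.
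\end{enumerate}
\end{theorem}

Any projective fan has a smooth projective common refinement with $\Delta_0$. This gives the statement made in the introduction.

The rays of $\Delta_0$ will be generic in the following sense. Let $\F$ be a field, let $\rho_1,\dots,\rho_s\in\F^m$, and let $M\subseteq\F^m$ be a subspace. We call $\rho_i$ \emph{free over $M$} if, in $\F^m/M$, it belongs to no circuit of the configuration having at most $\codim M$ elements.

\begin{lemma}\label{l:generic}
For each $s\ge m$ there is a nonzero integer polynomial $P$ such that, over any field, $P(\rho_1,\dots,\rho_s)\neq0$ implies the following. Any $m$ of the $\rho_i$ are independent, and for every subspace $M$, all but at most $m^3$ of the $\rho_i$ are free over $M$.
\end{lemma}

\begin{proof}
Suppose that more than $m^3$ of the vectors are not free over $M$. The circuits in question have at most $m$ elements. So we can choose $m^2+1$ of them in succession, the $a$th containing a vector $\rho_{i_a}$ absent from the earlier ones. The $a$th circuit confines $\rho_{i_a}$ to a proper subspace which does not depend on any $\rho_{i_b}$ with $b\geq a$. For fixed $M$, such tuples therefore have codimension greater than $m^2$, whereas $M$ varies in dimension less than $m^2$.

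By Chevalley's theorem, the tuples that fail the conclusion over an algebraically closed field form a constructible subset of $\mathbb A^{ms}_\Z$. We have shown that it misses the generic point, so it lies in a hypersurface.
\end{proof}

To construct $\Delta_0$, put $g=2m+2^{m+1}m^3$. Take a simplicial $m$-polytope in $N_\R$ with the origin in its interior and with at least $g$ facets. Over each of $g$ facets, stack $m-1$ new vertices in succession, each time using a facet which contains the vertices already added there. This creates $g$ \emph{groups} of $m-1$ vertices. Each group spans a face, and no edge joins two different groups. After perturbing and rescaling, the vertices $\rho_i$ lie in $N$ and satisfy $P(\rho)\neq0$. Let $\Delta_0$ be the reflection of the face fan of this polytope.

\begin{proposition}\label{p:modp}
Let $Q_0$ be a lattice polytope with normal fan $\Delta_0$, and let $p$ be a sufficiently large prime. If $X\in Z_k$ and $ch_{Q_0}(X)\equiv0\pmod p$, then $X\equiv0\pmod p$.
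\end{proposition}

\begin{proof}
Put $q=m-k-1$ and $W=\mc N^{k+1}(Q_0)^\refl$. Then $W$ has positive multiplicity on every $q$-dimensional cone of the face fan. We require $p$ to divide neither these multiplicities nor $P(\rho)$. The inclusion matrix from $b$-subsets to $(b+1)$-subsets of a set with at least $2b+1$ elements is injective over $\Q$ \cite{Gottlieb}. We also require this to remain true modulo $p$ for sets of size at most $2m$.

The case $q=0$ is clear, so let $q\geq1$. Take all multiplicities in $\F_p$, and suppose that $X\neq0$ but $X\msc W=0$.

\emph{Step 1: localisation.} Among flags with $\partial_{B_\bullet}X\neq0$, choose one with $\dim B_0$ minimal. Fix $B_0$, and fix a generic point of $B_0$ at which this jump is nonzero. We may translate that point to the origin. For any flag from $B_0$ to a subspace of dimension $k$, let $\phi(B_\bullet)$ be the value of $\partial_{B_\bullet}X$ there.

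Apply Lemma~\ref{l:product} to a flag $A_\bullet$ from $B_0$ to a hyperplane. The terms with $D_0\neq0$ vanish by minimality. So
\begin{equation}\label{e:shuffle}
\sum\mu_{B,D}\;\phi(B_\bullet)\;\partial_{D_\bullet}W=0,
\end{equation}
where the sum runs over the splittings of $A_\bullet$ with $D_0=0$.

\emph{Step 2: reduction to flats.} Choose a longest sequence $B_0\subset\dots\subset B_i=L$ which begins a flag with $\phi\neq0$, and in which every vertex $\rho$ lying in $L$ already lies in $B_0$. Call a flag \emph{live} if it begins with this sequence and has $\phi\neq0$. Call a subspace a \emph{flat} if it is spanned by $L$ and some vertices.

We claim that in a live flag every $B_a$ with $a\geq i$ is a flat. If not, some hyperplane $H$ of $B_a$ contains $L$ and all the vertices in $B_a$. Suppose that $i<b<a$, that $B_{b+1}\not\subseteq H$, and that $B_b\subseteq H$. By Lemma~\ref{l:exchange} we can replace $B_b$ by a different subspace while keeping the flag live, and the new subspace is not contained in $H$. Descending from $B_a$ in this way, we reach a live flag with $B_{i+1}\cap H=L$. Then $B_{i+1}$ contains no new vertex, contrary to the choice of $L$.

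\emph{Step 3: free vertices.} Fix the top $F$ of one live flag. It contains at most $k$ vertices, and hence at most $2^k$ flats. Apply Lemma~\ref{l:generic} to each such flat $M$ over $\Q$, and to $N_M\otimes\F_p$ over $\F_p$. By the choice of $g$, there are $2k+1$ groups whose members are free in all these cases. Choose $q$ vertices from each, forming sets $G_1,\dots,G_{2k+1}$ with union $T$.

Let $M\subseteq F$ be a flat, and let $S\subseteq T$ satisfy $\dim M+|S|\le m-1$. By freeness, $S$ is independent modulo $M$, and the index
\[
\iota(S)=[N_{M+\langle S\rangle}:N_M+\Z S]
\]
is prime to $p$. Moreover, every vertex in $M+\langle S\rangle$ belongs to $M$ or to $S$, since any other would form a circuit of size at most $|S|+1$ with some elements of $S$. So the flats in $M+\langle S\rangle$ are the $M'+\langle S'\rangle$, where $M'\subseteq M$ is a flat and $S'\subseteq S$.

Choose a live flag with top of the form $M+\langle S\rangle$, taking $\dim M$ as small as possible. Each step beyond $L$ either enlarges the flat $M'$ or adjoins an element of $S$. If one of two consecutive steps adjoins an element of $S$, then there are only two intermediate flats. By Lemma~\ref{l:exchange} and Step~2, the two steps can then be interchanged without changing $\phi$.

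We may therefore assume that our flag has the form $(M_\bullet,S)$. This denotes a flag $M_\bullet$ from $B_0$ to $M$, continued by adjoining the elements of $S$ one at a time, each pointing to the positive side. Fix $M_\bullet$, and for every $S\subseteq T$ of size $k-\dim M$ put
\[
z_S=\phi(M_\bullet,S)/\iota(S).
\]
These numbers do not depend on the ordering of $S$, and they are not all zero.

\emph{Step 4: the contradiction.} Apply \eqref{e:shuffle} to $A_\bullet=(M_\bullet,R)$, where $R\subseteq T$ has size $k-\dim M+q$. In a nonzero term, $D_\bullet$ consists of spans of faces of a cone of $W$, with vertex set $J$, say. The line $D_1$ is spanned by a vertex outside $B_0$, and hence outside $L$. So $B_\bullet$ is live. By Step~2 and the minimality of $M$, its top is $M+\langle S\rangle$ for some $S\subseteq R$. It follows that $J=R\setminus S$ and $B_\bullet=(M_\bullet,S)$. Since $J$ spans a cone, it is one of the $G_a$.

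Let $\omega_a$ be the multiplicity of this cone divided by the index $[N_D:\Z G_a]$. It is a unit in $\F_p$. We have $\iota(R)=\mu_{B,D}\,\iota(S)\,[N_D:\Z G_a]$, so dividing \eqref{e:shuffle} by $\iota(R)$ gives
\[
\sum_{a\,:\,G_a\subseteq R}\omega_a\,z_{R\setminus G_a}=0 .
\]
Sort the sets $S$ by their intersections with those $G_a$ which they meet but do not contain. Each equation involves only one class. Suppose the sets of a class meet $u$ of the $G_a$ partially and contain $b$ others. Then $u+b\le k$, so $2k+1-u\geq2b+1$. After rescaling rows and columns by products of the $\omega_a$, the equations for this class are given by the inclusion matrix from $b$-subsets to $(b+1)$-subsets of a set of size $2k+1-u$. Hence every $z_S$ vanishes, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:toric}]
Let $Q_0$ have normal fan $\Delta_0$, and let $p$ be large enough for Proposition~\ref{p:modp} to hold for every $k$. Let $Q_1$ be any lattice polytope, and put $Q=Q_0+pQ_1$. The cycle $\mc N^{k+1}(Q)$ is the $(k+1)$st power, under stable intersection, of $\mc N^1(Q_0)+p\,\mc N^1(Q_1)$ \cite{FS,JY}. Hence $ch_Q\equiv ch_{Q_0}\pmod p$. So every element of $\ker ch_Q$ is $p$ times another, and the kernel is zero. For (a), take $Q_1$ to be a point. For (b), take $Q_1$ to have the given normal fan.
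\end{proof}

A fan with few rays cannot have this property.

\begin{proposition}\label{p:lower}
If $k\le m-2$ and $Q$ has at most $m+k$ facets, then $ch_Q$ is not injective on $Z_k$.
\end{proposition}

\begin{proof}
Let $H$ be a hyperplane spanned by rays of the normal fan. At least one ray and at most $k+1$ rays lie outside $H$. Let $U$ be a rational subspace of dimension $k+1$ containing them, and put $L=U\cap H$. Choose $u\in U\setminus L$ and $y\in H\setminus L$.

The cycle $ch_Q([L])$ is the corner locus of a piecewise linear function on $N_\R/L=H/L\oplus U/L$. Each of its facets lies in $H$ or is parallel to $u$. So the derivative of the function along $u$ is constant on each side of $H$, and the function is a sum of functions on the two summands. Thus $ch_Q([L])$ is the sum of a $U$-invariant cycle and a multiple of $[H]$. It follows that the nonzero cycle $(1-t^u)(1-t^y)[L]$ lies in the kernel.
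\end{proof}

Our fan $\Delta_0$ has far more rays than Proposition~\ref{p:lower} demands, and we have not determined the least possible number.

\begin{question}
For $k\le m-2$, is there always a lattice $m$-polytope $Q$ with $m+k+1$ facets such that $ch_Q$ is injective on $Z_k$?
\end{question}

\begin{thebibliography}{99}
\bibitem{CC} R.~Curran and E.~Cattani, \emph{Restriction of $A$-discriminants and dual defect toric varieties}, J. Symbolic Comput. \textbf{42} (2007), 115--135.
\bibitem{DFS} A.~Dickenstein, E.~M.~Feichtner and B.~Sturmfels, \emph{Tropical discriminants}, J. Amer. Math. Soc. \textbf{20} (2007), 1111--1133.
\bibitem{Fink} A.~Fink, \emph{Tropical cycles and Chow polytopes}, Beitr. Algebra Geom. \textbf{54} (2013), 13--40. Numbering follows arXiv:1001.4784.
\bibitem{FS} W.~Fulton and B.~Sturmfels, \emph{Intersection theory on toric varieties}, Topology \textbf{36} (1997), 335--353.
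\bibitem{FI} K.~Furukawa and A.~Ito, \emph{A combinatorial description of dual defects of toric varieties}, arXiv:1605.05801.
\bibitem{GKZ} I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.
\bibitem{Gottlieb} D.~H.~Gottlieb, \emph{A certain class of incidence matrices}, Proc. Amer. Math. Soc. \textbf{17} (1966), 1233--1237.
\bibitem{JY} A.~Jensen and J.~Yu, \emph{Stable intersections of tropical varieties}, J. Algebraic Combin. \textbf{43} (2016), 101--128.
\bibitem{KSZ} M.~M.~Kapranov, B.~Sturmfels and A.~V.~Zelevinsky, \emph{Chow polytopes and general resultants}, Duke Math. J. \textbf{67} (1992), 189--218.
\bibitem{Katz} E.~Katz, \emph{Tropical realization spaces for polyhedral complexes}, arXiv:1008.1836.
\bibitem{McMullen} P.~McMullen, \emph{The polytope algebra}, Adv. Math. \textbf{78} (1989), 76--130.
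\bibitem{RST} K.~Rose, B.~Sturmfels and S.~Telen, \emph{Tropical implicitization revisited}, arXiv:2306.13015.
\bibitem{Tripoli} P.~Tripoli, \emph{Tropical Chow hypersurfaces}, arXiv:1612.05192.
\end{thebibliography}

\end{document}
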